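\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\Z}{\mathbb{Z}}

\title{Extended Reptation Is Not Ergodic, but Almost:\\ Frozen Coils and Helper Kinks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We settle the ergodicity problem for extended reptation, a Monte Carlo algorithm that samples $N$-step self-avoiding walks by slithering, flipping corners and transporting kinks. The algorithm is ergodic on $\Z^2$, and Caracciolo et al.\ (2000) left the case of $\Z^d$, $d\ge3$, open. We show that it is not ergodic for any $d\ge 3$ once $N$ is large. Some walks admit no move at all, even if an arbitrary finite set of local moves is added. This also extends the Madras--Sokal nonergodicity theorem for local algorithms to $d\ge4$. On the positive side, we show that any walk with $\Omega(N^{1-1/d})$ kinks, for a suitable constant, can be straightened by using these kinks as helpers. As a result, a single ergodic class contains all but an exponentially small fraction of the walks.
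\end{abstract}

\section{Introduction}

A player of the video game \emph{Snake} loses when the snake's head is walled in by its own body. Suppose that the snake could also crawl backwards, wiggle, and shift a loose fold from one part of its body to another. Could it then always escape?

This question arises in the simulation of polymers. The standard lattice model of a polymer is the \emph{self-avoiding walk}~\cite{MSl}. A dynamic Monte Carlo algorithm samples the walks of length $N$ by applying random moves to a starting walk, usually a straight rod. The algorithm is \emph{ergodic} if its moves connect all these walks. Otherwise it samples only one \emph{ergodic class}, and its output is biased. Global moves such as pivots give ergodicity~\cite{pivot}, but they are rarely accepted when the polymer interacts strongly with itself~\cite{CPP}. Much work has therefore gone into moves that displace only a few sites. These are of two kinds.

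\paragraph{Local moves.}
A local move changes a bounded number of consecutive sites. Madras and Sokal~\cite{MSo} proved that no finite set of length-preserving local moves is ergodic for large $N$. In the plane, every ergodic class is even an exponentially small fraction of all walks. Their nonergodicity theorem covers dimensions $2$ and $3$. Sokal~\cite[Section~4.1]{Sok96} recorded the case $d\ge4$ as probably true but unproved, and we know of no later proof.

\paragraph{Bilocal moves.}
A bilocal move changes two short pieces, which may be far apart. \emph{Reptation} removes a step at one end and adds a step at the other. It is not ergodic on its own, because both ends can be trapped. \emph{Kink transport} moves a U-shaped fold to another place. A third move trades the last two steps of the walk for a kink, or conversely. This last move lets a trapped end retreat, and it leads to ergodic algorithms~\cite{Rei,CCFPP}. However, the version tested in~\cite{CPP} was much slower than \emph{extended reptation}, which combines reptation, kink transport and corner flips.

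Extended reptation is ergodic in two dimensions; see~\cite[Section~6.4.2]{Sok95} and~\cite{CCFPP}. Caracciolo, Causo, Ferraro, Papinutto and Pelissetto~\cite{CCFPP} stated its ergodicity for $d\ge3$ as an open problem. The problem is repeated in~\cite{CPP}, where the algorithm is run on the cubic lattice.

\paragraph{Our results.}
We answer this problem in the negative, in every dimension $d\ge 3$. In Section~\ref{sec:graph} we construct, for all large $N$, a walk that admits no move (Theorem~\ref{thm:frozen}). It stays frozen under any prescribed finite set of local moves, even ones that pass a strand through another. The case $d\ge4$ of the Madras--Sokal nonergodicity theorem follows. Like their examples, ours is built from tightly nested turns. Since we must also avoid kinks, we link thick coils so that each supports the innermost turns of the next.

We then show that the failure is mild. In Section~\ref{sec:alg} we prove that $O(N^{1-1/d})$ kinks, wherever they lie, suffice to straighten a walk (Theorem~\ref{thm:helpers}). It follows that the ergodic class of the rod misses only an exponentially small fraction of all walks (Theorem~\ref{thm:giant}). Hence the equilibrium bias of extended reptation is exponentially small for uniformly weighted walks.

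The positive result uses several known tools. Keeping spare material in a strip outside the shape, and borrowing from it to unlock a rigid spot, is a technique of Akitaya et al.~\cite{musk} for modular robots. Opening a gap along a plane by inserting kinks is familiar from the study of the BFACF algorithm~\cite{JW}. A plane may be crossed $\Omega(N)$ times, so we use other surfaces, chosen by Baker's shifting technique~\cite{Baker}. Kesten's pattern theorem~\cite{Kes} supplies the kinks. Section~\ref{sec:concl} lists open problems.

\section{Models and definitions}\label{sec:models}

\subsection{Moves}

Fix $d\ge3$. Implicit constants may depend on $d$. A \emph{walk} is a self-avoiding nearest-neighbor path $\omega=(\omega_0,\dots,\omega_N)$ in $\Z^d$. Its $N$ edges are its \emph{steps}, and a \emph{piece} is a subpath. A site is \emph{occupied} if it lies on the walk and \emph{vacant} otherwise. A \emph{direction} is one of the $2d$ unit vectors of the lattice. A \emph{rod} is a straight walk.

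A \emph{kink} is a piece $(p,p+u,q+u,q)$, where $p$ and $q$ are adjacent and $u$ is a direction perpendicular to $q-p$. \emph{Deleting} the kink replaces it by the edge $(p,q)$, and \emph{inserting} it is the reverse. Every operation in this paper is allowed only if its result is self-avoiding.

\begin{itemize}
\item A \emph{flip} replaces a corner $\omega_i$ by $\omega_{i-1}+\omega_{i+1}-\omega_i$.
\item An \emph{end rotation} turns the first or last step by $90^\circ$.
\item A \emph{reptation} deletes a step at one end and appends a step at the other.
\item A \emph{kink transport} deletes a kink and then inserts a kink.
\item A \emph{$k$-local move} replaces a piece of at most $k$ steps by one of the same length, leaving the rest of the walk in place. If the piece contains an end of the walk, that end may move.
\item A \emph{$k$-transport} replaces a piece by a shorter one with the same two end sites, and then replaces a piece by a longer one with the same two end sites. All four pieces have at most $k$ steps, and the total length is restored.
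\end{itemize}

We consider three sets of moves. \emph{Set 1} is extended reptation: flips, kink transports and reptations. \emph{Set 2} consists of flips, kink transports and end rotations. \emph{Set $3_k$} consists of all $k$-local moves, $k$-transports and reptations. For $k\ge3$ it contains Sets 1 and 2, and any finite set of local moves is contained in it for some $k$.

\subsection{Reconfiguration problem}

Given a set of moves, the \emph{reconfiguration graph} ${\cal G}_N$ has as nodes the $N$-step walks up to translation. Two nodes are adjacent if they differ by one move. The components of ${\cal G}_N$ are the ergodic classes, and the set of moves is ergodic if ${\cal G}_N$ is connected. A walk is \emph{frozen} if no move changes it.

\section{Reconfiguration graph}\label{sec:graph}

\begin{theorem}\label{thm:frozen}
Let $d\ge3$ and $k\ge3$. For every sufficiently large $N$, some $N$-step walk in $\Z^d$ is frozen under Set $3_k$. In particular, for large $N$ neither extended reptation nor any finite set of local moves is ergodic.
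\end{theorem}

We first give a criterion for being frozen, and then build a walk that meets it.

\subsection{Tight pieces}

A piece is \emph{monotone} if no two of its steps have opposite directions. It is \emph{tight} if it is monotone and every site of its bounding box is occupied by the walk. An end of the walk is \emph{buried} if all lattice neighbors of the $k+1$ sites at that end are occupied.

\begin{lemma}\label{lem:tight}
Let $\omega$ have more than $k$ steps. Suppose that every piece of at most $k$ steps is tight, and that the two ends are buried and not adjacent. Then $\omega$ is frozen under Set $3_k$.
\end{lemma}

\begin{proof}
A monotone piece is a shortest lattice path, so no $k$-transport is possible. A reptation needs a site that is adjacent to one end and is either vacant or the other end. There is no such site.

Consider a $k$-local move. If it fixes both end sites of the old piece, the new piece is also a shortest path and lies in the same bounding box. This box has no vacant site, so the new piece uses only sites of the old one. The same conclusion holds if the old piece contains an end of $\omega$, because that end is buried. A monotone piece is an induced path of the lattice. The new piece has the same sites and shares an end site with it, so the two are equal.
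\end{proof}

\subsection{Coils}

We write $[a,b]$ for an interval of integers. A \emph{coil} is specified by a rectangle $H=[a_1,a_2]\times[b_1,b_2]$ in two of the coordinates, called its \emph{hole}, by a \emph{thickness} $t$, and by a box $\Lambda$ in the other $d-2$ coordinates. For each $(r,v)$ in the \emph{index box} $[1,t]\times\Lambda$, the coil has a \emph{loop} of \emph{radius} $r$. This loop is the boundary cycle of
\[
[a_1-r,a_2+r]\times[b_1-r,b_2+r]\times\{v\}.
\]
The bounding box of the coil is the disjoint union of its loops and $H\times\Lambda$.

We choose the same side (left, right, top or bottom) of every loop and call it the \emph{rail}. We orient the loops so that all rails have the same heading. Loops with adjacent indices have adjacent rails.

Let $\lambda_1,\dots,\lambda_M$ be the loops in the order of a Hamiltonian path of the index box. We \emph{thread} the coil as follows. Start on the rail of $\lambda_1$ and go around $\lambda_1$, stopping at the site just behind the starting site. Step across to the rail of $\lambda_2$, go around $\lambda_2$ in the same way, and so on. We call the steps between loops \emph{junctions}. Measured along the rails, $\lambda_j$ is entered $j-1$ units behind the starting site and is left $j$ units behind it. If the rails are long enough, the result is a walk through all sites of the coil.

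The following lemma provides the Hamiltonian paths. Let $m\ge4$ be even, let $W=[1,m]^{d-3}$, and let $w_0=(2,\dots,2)\in W$. For $d=3$, the set $W$ is a single point.

\begin{lemma}\label{lem:ham}
Let $t$ be even, $b\ge2$ and $a\in\{1,t\}$. Then $[1,t]\times[1,b]\times W$ has a Hamiltonian cycle that contains the line $\{a\}\times[1,b]\times\{w_0\}$.
\end{lemma}

\begin{proof}
Suppose that a graph $G$ has a Hamiltonian path $g_1,\dots,g_s$ with $s$ even. Then $G\times[1,b]$ has a Hamiltonian cycle containing $\{g_1\}\times[1,b]$. Indeed, go up this line and along level $b$ to $g_s$. Then sweep the levels $1,\dots,b-1$ over $g_s,\dots,g_2$, alternately downwards and upwards. This ends at $(g_2,1)$.

We apply this to $G=[1,t]\times W$, for which we need a Hamiltonian path starting at $(a,w_0)$. For $d=3$ this is clear. For $d\ge4$, the box $W$ has a Hamiltonian path with an even number of sites. So $G$ has a Hamiltonian cycle by the first paragraph.
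\end{proof}

\subsection{Three linked coils}

Fix an even $m\ge k+2$, and put
\[
h=2m^{d-1}-m+1,\qquad x_0=m+m^{d-2}h,\qquad L=x_0+2m-1 .
\]
Write a site as $(x,y,z,w)$ with $w\in\Z^{d-3}$. We use the following coils.
\begin{center}
\begin{tabular}{c|c|c|c|c|c|c}
coil & plane & hole & thickness & $\Lambda$ & rail & heading\\\hline
$P$ & $(x,z)$ & $[1-m,0]\times[1,h]$ & $m$ & $[1,m]\times W$ & $x=r$ & $+z$\\
$R$ & $(x,y)$ & $[1,L]\times[1,m]$ & $m$ & $[1,h]\times W$ & $y=m+r$ & $-x$\\
$Q$ & $(x,z)$ & $[L+1,L+m]\times[1,h]$ & $2m$ & $[1,m]\times W$ & $x=L+1-r$ & $-z$
\end{tabular}
\end{center}
Thus $R$ is a long ring, and $P$ and $Q$ are wound around its two short sides. The sites of $R$ with $y\in[1,m]$ exactly fill the holes of $P$ and $Q$. Moreover, $P$ lies in $x\le m$ and $Q$ lies in $x\ge x_0$. So the three coils are disjoint. Their union $V$ contains the bounding boxes of $P$ and $Q$. It also contains the boxes
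\[
B_1=[1-m,m]\times[1-m,2m]\times[1,h]\times W,\qquad
B_2=[x_0,L+m]\times[1-m,2m]\times[1,h]\times W,
\]
because $P$ and $Q$ fill the two ends of the hole of $R$.

By Lemma~\ref{lem:ham}, the index boxes of $P$, $R$ and $Q$ have Hamiltonian cycles containing, respectively, the lines
\[
[1,m]\times\{m\}\times\{w_0\},\qquad \{1\}\times[1,h]\times\{w_0\},\qquad \{2m\}\times[1,m]\times\{w_0\}.
\]
Deleting one edge of each line gives Hamiltonian paths with the first and last loops listed below. We thread each coil from the listed first site. The numbers of loops are $m^{d-1}$, $m^{d-2}h$ and $2m^{d-1}$, and they determine the last sites. We omit the coordinate $w$, which is $w_0$ in every entry.
\begin{center}
\begin{tabular}{c|c|c|c|c}
coil & first loop & last loop & first site & last site\\\hline
$P$ & $(m-1,m)$ & $(m,m)$ & $(m-1,\,m,\,m+m^{d-1})$ & $(m,m,m)$\\
$R$ & $(1,m)$ & $(1,m+1)$ & $(m,\,m+1,\,m)$ & $(x_0,\,m+1,\,m+1)$\\
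$Q$ & $(2m,m)$ & $(2m,m-1)$ & $(x_0,\,m,\,m+1)$ & $(x_0,\,m-1,\,h+2m)$
\end{tabular}
\end{center}
The last site in $P$ is adjacent to the first in $R$, and the last in $R$ is adjacent to the first in $Q$. We add these two steps, which we also call junctions. Call the result $\Gamma$.

\begin{lemma}\label{lem:cap}
$\Gamma$ is a walk with site set $V$. Its first end is buried, and all its pieces of at most $k$ steps are tight. Its last $k$ steps have direction $-x$.
\end{lemma}

\begin{proof}
We first check that the rails are long enough. Since $m^{d-1}\ge 2m+k$, we have
\begin{equation}\label{eq:h}
m+m^{d-1}+k+1\le h .
\end{equation}
In $P$, loops are entered and left at $z\in[m,m+m^{d-1}]$, and every rail covers $z\in[0,h+1]$. In $R$, they are entered and left at $x\in[m,x_0]$, and every rail covers $x\in[0,L+1]$. In both coils, these positions are at least $k$ steps from both ends of the rail.

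In $Q$, consider the loop that is followed by exactly $i$ others, and let $r$ be its radius. It is left at $z=h+2m-i$, and its rail begins at the corner with $z=h+r$. The last $m-1$ loops lie on the prescribed line, so they have radius $2m$. The radius changes by at most one from loop to loop. Hence the distance from the corner to the exit is
\begin{equation}\label{eq:dist}
r-2m+i\ \ge\ \min(i,m-2)\ \ge\ 0 .
\end{equation}
All entries and exits in $Q$ have $z\ge m+1$, so they are more than $k$ steps from the other end of the rail. Thus $\Gamma$ is a walk through $V$.

The last loop is left exactly at the corner where its rail begins. It arrives there along its top side, in direction $-x$. Every side of every loop has more than $k$ steps, which proves the last claim. By~\eqref{eq:h}, all neighbors of the first $k+1$ sites lie in $B_1$. So the first end is buried.

Now take a piece of at most $k$ steps. It contains at most one junction, and there are four cases.
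\begin{description}
\item[No junction.] The piece lies on one loop and has at most one corner, so it is monotone. A straight piece is tight. Otherwise its bounding box lies in that of $P$ or $Q$, or, for a loop of $R$, in $B_1$ or $B_2$.
\item[A junction inside $P$ or $R$.] The piece follows one rail, steps across, and follows the adjacent rail with the same heading. It is monotone, and its bounding box lies in these two rails.
\item[A junction inside $Q$.] The bounding box lies in that of $Q$. Let the junction leave the loop followed by $i$ others. If $i\ge m-1$, then by~\eqref{eq:dist} the piece stays on two rails and is monotone. Otherwise the junction has direction $+y$, and every other step of the piece has direction $-x$ or $-z$.
\item[A junction between coils.] From $P$ to $R$, the steps have directions $+z,+y,-x$, and the piece lies in $[m-k,m]\times[m,m+1]\times[m-k,m]\times\{w_0\}\subset B_1$. From $R$ to $Q$, they have directions $-x,-y,-z$, and the piece lies in $[x_0,x_0+k]\times[m,m+1]\times[m+1-k,m+1]\times\{w_0\}\subset B_2$. \qedhere
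\end{description}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frozen}]
All of $V$ lies in $x\ge1-2m$. For an integer $c\le-4m$, let $\Gamma'$ be the image of $\Gamma$ under $x\mapsto c-x$. It is disjoint from $\Gamma$. Join the last sites of $\Gamma$ and $\Gamma'$ by a straight segment of $2x_0-c$ steps. This segment has $z=h+2m$. At that value of $z$ the set $V$ contains only sites of $Q$, and these have $x\ge x_0$. So the interior of the segment avoids $\Gamma$ and, by symmetry, $\Gamma'$.

We obtain a walk with $2(|V|-1)+2x_0-c$ steps, and every sufficiently large integer has this form. A piece of at most $k$ steps that uses an edge of the segment is straight, hence tight. By Lemma~\ref{lem:cap}, all other such pieces are tight and both ends are buried. The ends are not adjacent, so Lemma~\ref{lem:tight} applies.
\end{proof}

\section{Straightening algorithm with helper kinks}\label{sec:alg}

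The walks of Section~\ref{sec:graph} have no kinks. We now show that a sublinear number of kinks is enough to undo any tangle. Throughout this section, the moves are those of Set~1 or those of Set~2.

\subsection{Preliminaries: storing length}

A \emph{swing} replaces the last step $(b,c)$ by $(b,b+u)$, where $u$ is perpendicular to $c-b$ and both $b+u$ and $c+u$ are vacant. Swings of the first step are defined symmetrically. In Set~2 a swing is one move. In Set~1 it takes three moves: reptate to append $c+u$, flip $c$ to $b+u$, and reptate back.

An \emph{edit} is a flip, a swing, a kink insertion or a kink deletion. Every edit is reversible and takes place within one unit square. Edits may change the length of the walk. We simulate them by moves, storing the unused length outside the walk.

A \emph{dock} of a walk $\sigma$ is a pair $(e,u)$ of an edge and a direction such that both sites of $e$ maximize $x\cdot u$ over the sites $x$ of $\sigma$. An interior site that maximizes $x\cdot u$ has at most one edge parallel to $u$, so its other edge gives a dock. Therefore:
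\begin{quote}
$(\ast)$ A direction $u$ has a dock unless some end of $\sigma$ points in direction $u$. In particular, at most two directions have no dock.
\end{quote}
Two docks are \emph{compatible} if they have different edges and different directions.

\begin{lemma}\label{lem:docks}
Every walk with at least three steps has three pairwise compatible docks.
\end{lemma}

\begin{proof}
Let $E_u$ be the set of edges that form a dock with $u$. Suppose that $f\in E_u\cap E_v$ with $u\ne v$. We claim that every edge adjacent to $f$ lies in $E_u\cup E_v$. If $v=-u$, the whole walk lies in a hyperplane perpendicular to $u$. If $v\perp u$, the adjacent edge is perpendicular to $u$ or to $v$. This proves the claim. It follows that the union of any two nonempty sets $E_u,E_v$ has at least two edges.

Since $2d-2>d$, by $(\ast)$ there are three distinct directions $u,-u,v$ that have docks. Suppose that $E_u\cup E_{-u}\cup E_v$ has only two edges. Then the walk does not lie in a hyperplane perpendicular to $u$. So $E_u=\{f\}$ and $E_{-u}=\{g\}$, where $f$ and $g$ share no site. Say $f\in E_v$. The claim now gives a third edge, a contradiction. The lemma follows from Hall's theorem.
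\end{proof}

\begin{lemma}\label{lem:sim}
Suppose that two $N$-step walks are connected by $s$ edits, through walks that have at least $5$ and at most $N$ steps. Then they are connected by $O(sN)$ moves.
\end{lemma}

\begin{proof}
Let $\sigma$ be a walk in the sequence, with $N-2j$ steps. For a dock $(e,u)$ with $e=(p,q)$, let $\sigma[e,u]$ be the $N$-step walk obtained by replacing $e$ with the \emph{hairpin}
\[
(p,\ p+u,\ \dots,\ p+ju,\ q+ju,\ \dots,\ q+u,\ q).
\]
The new sites lie beyond the bounding box of $\sigma$ in direction $u$ and in no other direction. So hairpins at compatible docks do not collide, and $j$ kink transports turn one into the other, tip first. Every dock is compatible with one of the three docks of Lemma~\ref{lem:docks}. Hence all the walks $\sigma[e,u]$ are within $3j$ moves of each other.

Let an edit in the unit square $S$ turn $\sigma$ into $\sigma'$. Let $B$ be the bounding box of $\sigma\cup S$, which is also that of $\sigma'\cup S$. We claim that some facet of $B$ contains an edge $e$ common to $\sigma$ and $\sigma'$.

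Suppose first that some coordinate takes at most two values on $B$. The edit changes at most two consecutive edges of the shorter walk, which has at least five. So $\sigma$ and $\sigma'$ share two consecutive edges. One of them is perpendicular to that coordinate axis, and it lies in a facet. Otherwise, $S$ misses one facet of each opposite pair. Then at least three facets miss $S$, and each of them meets $\sigma$. By $(\ast)$, one of them contains an edge of $\sigma$, and the edit does not change this edge. This proves the claim.

Let $u$ be the outer normal of the facet. Then $(e,u)$ is a dock of both walks, and its hairpins lie outside $B$. If the edit is a flip or a swing, the same edit turns $\sigma[e,u]$ into $\sigma'[e,u]$. Otherwise, one kink transport between $S$ and the hairpin does so. Each edit thus costs $O(N)$ moves.
\end{proof}

\subsection{Algorithm overview}

By Lemma~\ref{lem:sim}, we may work with edits as long as the length stays between $5$ and $N$. We first delete the helper kinks, which leaves some length to spare. We spend it to push the surrounding strands away from the last end of the walk. In the room thus created, we remove the last two steps. We then let the strands fall back, which returns all the borrowed length. Repeating this consumes the whole walk.

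Two points need care. The first end may be buried, so the push must not move it. Also, the push must be cheap at every intermediate stage, and not only when it is complete.

\subsection{Algorithm details}

Let $\sigma^-$ denote the walk $\sigma$ without its last two steps. Given a direction $u$, the \emph{height} of a site $x$ is $x\cdot u$. Edges and directions perpendicular to $u$ are \emph{horizontal}, and the others are \emph{vertical}.

\subsubsection{Lifting}

Let $F$ be a set of edges of $\sigma$. A \emph{run} is a maximal piece with at least one edge and with all its edges in $F$. We call $F$ \emph{liftable} if the following holds: whenever $x$ lies on a run and $x+u$ lies on $\sigma$, the site $x+u$ is incident to two edges of $F$. In this case, let $\sigma^F$ be obtained by replacing each run $(x_1,\dots,x_j)$ with
\[
(x_1,\ x_1+u,\ \dots,\ x_j+u,\ x_j).
\]
Each raised site lands either off $\sigma$ or on an inner site of a run, which has been vacated. So $\sigma^F$ is a walk. It has two more steps than $\sigma$ for each run.

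A set $A$ of sites of $\sigma$ is \emph{closed} if it contains neither end of $\sigma$ and has the following property. For every $x\in A$, all sites of $\sigma$ of the form $x+u$ or $x+u+v$, with $v$ a horizontal direction, belong to $A$. Let $F(A)$ be the set of edges of $\sigma$ with both sites in $A$. An edge of $\sigma$ is \emph{cut} by $A$ if it has exactly one site in $A$.

\begin{lemma}\label{lem:lift}
Let $\sigma$ have $n$ steps. Suppose that $A$ can be ordered so that every prefix is closed and cuts at most $\kappa$ edges. Then $F(A)$ is liftable, and at most $n$ edits turn $\sigma$ into $\sigma^{F(A)}$. All intermediate lengths are between $n$ and $n+\kappa+2$.
\end{lemma}

\begin{proof}
Let $A'$ be a prefix. If $y\in A'$ and $y+u$ lies on $\sigma$, then $y+u\in A'$, so it is not an end. Its neighbors on $\sigma$ are among $y$, $y+2u$ and the sites $y+u+v$, and hence they lie in $A'$. So both edges at $y+u$ belong to $F(A')$, and $F(A')$ is liftable. It has at most $\kappa/2$ runs, since each run is flanked by two cut edges of its own.

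Let $x$ be the next site in the order. Adding it adds at most two edges, both incident to $x$. Since $x-u\notin A'$, the only possible vertical one is $\{x,x+u\}$. We add the edges one at a time, the vertical one first. The intermediate edge set is liftable. Indeed, we have checked the condition for the sites of $A'$. If $x+u$ lies on $\sigma$, each of its two edges either belongs to $F(A')$ or is the edge added first. The intermediate set has at most one more run than $F(A')$.

Adding the vertical edge extends a run that ended at $x+u$. The lifted walk contains $(x+2u,x+u,x)$ both before and after, so it does not change. Adding a horizontal edge $\{p,q\}$ changes the lifted walk in one of three ways, according to whether zero, one or two of its adjacent edges are already present:
\begin{align*}
(p,q)&\ \to\ (p,\,p+u,\,q+u,\,q),\\
(p+u,\,p,\,q)&\ \to\ (p+u,\,q+u,\,q),\\
(p+u,\,p,\,q,\,q+u)&\ \to\ (p+u,\,q+u).
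\end{align*}
These are an insertion, a flip and a deletion. They are allowed because the walks before and after are self-avoiding.
\end{proof}

\subsubsection{Clearing procedure}

\begin{lemma}\label{lem:clear}
Let $\sigma$ have $n\ge7$ steps and last four sites $a',a,b,c$. Let $u$ be a direction such that $a,b,c$ have the same height $t$, and the first site of $\sigma$ has height at most $t$. Then there is a walk $\tau$, with the same last four sites, such that:
\begin{enumerate}
\item[(i)] At most $n$ edits turn $\sigma$ into $\tau$, and at most $n$ edits turn $\sigma^-$ into $\tau^-$. In each sequence the length never drops below its initial value, and it never exceeds $n+O(n^{1-1/d})$.
\item[(ii)] If $y\in\{a',a,b,c\}$ has height $t$, then $y+u$ is vacant in $\tau$ or is joined to $y$ by an edge of $\tau$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose coordinates so that the height of $x$ is $x_d$, and write $\bar x=(x_1,\dots,x_{d-1})$. Let $\ell=\lceil n^{1/d}\rceil$, and define
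\[
f_0(x)=x_d,\qquad f_i(x)=x_d+x_i\quad(1\le i<d).
\]
Each $f_i$ changes by at most one along an edge. By averaging over the residues modulo $\ell$, there is an integer $\rho_i$ such that $g_i=\lfloor(f_i-\rho_i)/\ell\rfloor$ changes along at most $n/\ell$ edges of $\sigma$. A \emph{cell} is a maximal set of lattice sites on which $g_0,\dots,g_{d-1}$ are all constant. At most $dn/\ell$ edges of $\sigma$ join different cells. Each cell has at most $\ell^{d-1}$ sites of any given height.

Let $T$ be the least height above $t$ at which $g_0$ increases, so that $t<T\le t+\ell$. Let $A$ be the union of
\[
A_{\rm top}=\{x\in\sigma: x_d\ge T\}\quad\text{and}\quad
A_{\rm cone}=\{x\in\sigma:\ t<x_d<T,\ \|\bar x-\bar c\|_1\le x_d-t+3\}.
\]
We list $A_{\rm top}$ first, in decreasing lexicographic order of $(g_0(x),\dots,g_{d-1}(x),x_d)$. We then list $A_{\rm cone}$ by decreasing height. Ties are broken arbitrarily.

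\emph{Every prefix is closed.} The ends of $\sigma$ have height at most $t$, so they are not in $A$. Passing from $x$ to $x+u$ or $x+u+v$ raises the height by one and decreases no $f_i$. It increases $\|\bar x-\bar c\|_1$ by at most one. So if $x\in A$ and the new site lies on $\sigma$, that site belongs to $A$ and precedes $x$.

\emph{Every prefix cuts few edges.} Let the last site of the prefix have height $s$. Suppose first that this site is in $A_{\rm top}$. Then only its own cell can be split by the prefix. A cut edge within that cell has its prefix site at height $s$ or $s+1$. So at most $dn/\ell+4\ell^{d-1}$ edges are cut.

Suppose next that the last site is in $A_{\rm cone}$. A cut edge whose prefix site is in $A_{\rm top}$ joins different cells. For any other cut edge, the prefix site $x$ has height $s$ or $s+1$, or it satisfies $\|\bar x-\bar c\|_1=x_d-t+3$. Each vertical line contains at most three such sites, and $A_{\rm cone}$ meets at most $(2\ell+5)^{d-1}$ vertical lines. In both cases, $O(n^{1-1/d})$ edges are cut.

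Let $\tau=\sigma^{F(A)}$. Since $a,b,c\notin A$, the last three edges are not lifted. The prefixes are also closed for $\sigma^-$, they cut the same edges, and $(\sigma^-)^{F(A)}=\tau^-$. Two applications of Lemma~\ref{lem:lift} give (i).

For (ii), note that $y\notin A$, so no site is raised to $y+u$. If $\{y,y+u\}$ is an edge of $\sigma$, it remains an edge of $\tau$. Suppose that it is not, and that $y+u$ lies on $\sigma$. Since $\|\bar y-\bar c\|_1\le3$, the site $y+u$ and both its neighbors on $\sigma$ belong to $A$. So $y+u$ is an inner site of a run, and it is vacated.
\end{proof}

\subsubsection{Shortening step}

\begin{lemma}\label{lem:short}
There is a constant $C=C(d)$ with the following property. Any walk $\sigma$ with $n\ge7$ steps can be turned into $\sigma^-$ by $O(n)$ edits, with all lengths between $n-2$ and $n+Cn^{1-1/d}$. If $\sigma$ is a rod, the length need never exceed $n$.
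\end{lemma}

\begin{proof}
Let $a',a,b,c$ be the last four sites of $\sigma$.

\paragraph{Case 1: some axis is perpendicular to the last three steps.}
Choose the direction $u$ along this axis so that the first site is not higher than $c$. Apply Lemma~\ref{lem:clear} to reach $\tau$. By (ii), the sites $a+u$, $b+u$ and $c+u$ are vacant. A swing and a flip change the end of the walk as follows:
\[
(a',a,b,c)\ \to\ (a',a,b,b+u)\ \to\ (a',a,a+u,b+u).
\]
Now $b$ is vacant. If $a'+u$ is vacant, we flip, swing and delete a kink:
\[
(a',a,a+u,b+u)\to(a',a'+u,a+u,b+u)\to(a',a'+u,a+u,a)\to(a',a).
\]
Otherwise, by (ii), $a'+u$ precedes $a'$ on the walk. Then we delete a kink, swing and flip:
\[
(a'+u,a',a,a+u,b+u)\to(a'+u,a+u,b+u)\to(a'+u,a+u,a)\to(a'+u,a',a).
\]
In both sequences the swing is allowed because $a$ and $b$ are vacant at that moment. We have reached $\tau^-$. Reversing the second sequence of Lemma~\ref{lem:clear}(i) leads to $\sigma^-$. If $\sigma$ is a rod, no clearing is needed and we take $\tau=\sigma$.

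\paragraph{Case 2: no such axis exists.}
Then $d=3$ and the last three steps are mutually perpendicular. Choose $u$ parallel to $a-a'$, with its sign such that the first site is not higher than $c$. Apply Lemma~\ref{lem:clear} to reach $\tau$. The sites $b+u$ and $c+u$ are vacant, so we can swing the last step to $(b,b+u)$. The last three steps now use only two axes. Case~1 therefore removes the last two steps and gives $\tau^-$. From there we return to $\sigma^-$ as before. Since $\tau$ has $n+O(n^{1-1/d})$ steps, the two clearings together add $O(n^{1-1/d})$ to the length.
\end{proof}

\begin{lemma}\label{lem:small}
Let $n\in\{5,6\}$. Up to translation, any two $n$-step walks are connected by $O(1)$ edits, with all lengths at least $5$ and at most $O(1)$.
\end{lemma}

\begin{proof}
Consider the $2d\ge6$ axis-parallel rays leaving the last site. Sites on different rays are not adjacent. The other sites of the walk form a path with at most six sites, so they meet at most three rays. Extend the walk by six steps along a vacant ray, using Lemma~\ref{lem:short} three times in reverse. Then remove the first six steps, using Lemma~\ref{lem:short} at the other end. The result is an $n$-step rod. The same procedure turns a rod into any perpendicular rod, so all rods are connected.
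\end{proof}

\subsection{Algorithm pseudocode}

The following algorithm takes an $N$-step walk with a given set of edge-disjoint kinks. All its edits are carried out by moves through Lemma~\ref{lem:sim}.

\begin{enumerate}
\item Delete the given kinks.
\item While the walk has at least seven steps, remove its last two steps (Lemma~\ref{lem:short}).
\item Turn the remaining walk into a rod in the first coordinate direction (Lemma~\ref{lem:small}).
\item Extend this rod to $N$ steps (Lemma~\ref{lem:short} for rods, in reverse).
\end{enumerate}

\begin{theorem}\label{thm:helpers}
Let $d\ge3$, let $C$ be the constant of Lemma~\ref{lem:short}, and let $N$ be sufficiently large. Under Set~1, and also under Set~2, every $N$-step walk with at least $CN^{1-1/d}$ edge-disjoint kinks can be turned into a fixed rod by $O(N^3)$ moves.
\end{theorem}

\begin{proof}
Deleting a kink leaves all kinks that are edge-disjoint from it intact. There are at most $N/3$ given kinks. So line~1 leaves a walk with $n$ steps, where $N/3\le n\le N-2CN^{1-1/d}$. During line~2 the length is at most $n+Cn^{1-1/d}\le N$. During line~3 it is $O(1)$, and during line~4 it is at most $N$. It is never less than $5$. The algorithm makes $O(N^2)$ edits, and Lemma~\ref{lem:sim} completes the proof.
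\end{proof}

\begin{theorem}\label{thm:giant}
For every $d\ge3$ there is an $\varepsilon>0$ such that the following holds for all sufficiently large $N$, under Set~1 and under Set~2. The graph ${\cal G}_N$ is disconnected, but the component of the rod contains at least a fraction $1-e^{-\varepsilon N}$ of its nodes.
\end{theorem}

\begin{proof}
The graph is disconnected by Theorem~\ref{thm:frozen}. Let $c_N$ be the number of its nodes and let $\mu=\lim c_N^{1/N}$. By submultiplicativity, $c_N\ge\mu^N$.

We use Kesten's pattern theorem~\cite{Kes}, in the form of~\cite[Theorem~7.2.3]{MSl}. Suppose that a finite sequence of steps occurs arbitrarily many times on suitable self-avoiding walks. The theorem gives $\alpha>0$ such that the number $b_N$ of $N$-step walks with at most $\alpha N$ occurrences of the sequence satisfies $\limsup b_N^{1/N}<\mu$.

A kink of a fixed orientation occurs arbitrarily many times on a square wave, so the theorem applies to it. Hence $b_N/c_N\le e^{-\varepsilon N}$ for some $\varepsilon>0$ and all large $N$. Every walk not counted by $b_N$ has at least $\alpha N/3$ edge-disjoint kinks. For large $N$ this exceeds $CN^{1-1/d}$, so Theorem~\ref{thm:helpers} connects the walk to the rod.
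\end{proof}

In particular, the uniform distribution on the class of the rod is within $e^{-\varepsilon N}$, in total variation, of the uniform distribution on all $N$-step walks.

\section{Conclusion and open problems}\label{sec:concl}

Extended reptation is ergodic in the plane and in no higher dimension, and no finite set of local moves repairs it. Its failure is confined to walks with few kinks, which are exponentially rare under the uniform distribution.

We do not know how many helper kinks are really needed. Theorem~\ref{thm:frozen} shows that at least one is, while Theorem~\ref{thm:helpers} uses $O(N^{1-1/d})$. Does a constant number suffice, at least for $d\ge4$?

Our smallest frozen walk, with $d=3$ and $k=3$, has more than $7\times10^5$ steps. We made no attempt to shorten it, and it would be useful to know the least $N$ for which extended reptation fails on the cubic lattice. Finally, Theorem~\ref{thm:giant} concerns uniformly weighted walks and says nothing about mixing times. Does it extend to self-attracting walks in the collapsed phase?

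\end{document}
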